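# Sharp recovery of singularities in a Compton tomography problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Webber and Quinto showed that the canonical relation of their toric section transform is 2–1, so that backprojection creates artefacts as strong as the true singularities. We determine when the ambiguity can be resolved, for every smooth positive weight having the symmetries of the scanner. Above an explicit regularity threshold, the transform is injective, a density is smooth if its data are smooth, and $\|f\|_{H^s}\le C\|\mathcal Tf\|_{H^{s+3/2}}$. The threshold and the exponent $3/2$ are both sharp. The main step is a microlocal estimate at radial covectors, where the chain of artefacts never leaves the scanning region. For the unweighted transform we also separate the integrals over the two arcs by finite sums, which gives an artefact-free reconstruction of every compactly supported distribution.

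## 1. Introduction

We study the two-ring Compton scanner of Webber and Quinto [12]. A source at $\mathbf s=3\theta$, $\theta\in S^1$, illuminates an electron density $f$ supported in the open unit disk $B$. A detector at $\mathbf d=-\theta$ measures the energy of the scattered photons. This energy fixes the scattering angle, and so confines the scattering site to a toric section $C_1\cup C_2$, a pair of circular arcs joining $\mathbf s$ to $\mathbf d$. The data $\mathcal Tf$ are the integrals of $f$ over these curves.

The main theorem of [12] states that the canonical relation of $\mathcal T$ is 2–1. It locates the two artefacts that backprojection can attach to a singularity $(x,\xi)$ with $x\cdot\xi\ne0$. The same paper proves injectivity on $L^\infty_c(B)$ and observes that a pseudodifferential filter does not weaken the artefacts relative to the true singularities. It gives no stability estimate, and it does not decide whether singularities of $f$ can cancel in the full data. The Compton stability estimates in [13] concern other geometries and rely on the Bolker condition, which fails here.

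A radial change of variables of the kind used in [8, 12] turns $\mathcal T$ into the V-line transform with vertices on a circle. The closest earlier work concerns that transform.

In [6], Moon and Haltmeier invert it on smooth functions by dividing each angular Fourier coefficient by a cosine, whose zeros they regularize numerically. Weighted versions are treated in [2, 3] through a uniqueness theorem of Schiefeneder and Haltmeier [9] for Abel equations, which restricts the weight.

In [14], Zhang follows chains of conjugate covectors, in the spirit of [10], and recovers a singularity when its chain leaves the domain. In the disk this settles the non-radial covectors, and he relates his analysis to the formula of [6]. The chains become arbitrarily long as $\xi$ approaches the direction of $x$. The argument therefore yields neither a result at radial covectors nor a uniform estimate.

Here we treat the radial covectors, and we allow weights such as beam spreading and radially symmetric attenuation. The outcome resembles the radial point estimates of Melrose [5] and Vasy [11] for differential equations: there is a threshold regularity, and exactly one derivative is lost. We borrow their regularization device, but use a difference equation and Hardy's inequality in place of a commutator argument. To our knowledge the radial estimate, the stability estimate and their sharpness are also new for the V-line transform.

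Section 2 collects the standard results we need. Section 3 contains the microlocal theorem, followed by injectivity, stability and the examples proving sharpness. Section 4 gives the reconstruction formula. The Hardy inequality is proved in Appendix A.

## 2. Microlocal definitions

We write $D=-i\partial$, $\theta(\alpha)=(\cos\alpha,\sin\alpha)$, $\theta^\perp(\alpha)=\theta(\alpha+\pi/2)$ and $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$.

**Definition 2.1.** A distribution $u$ *is $H^s$ at* a covector $\zeta$ if $Au\in L^2$ for some pseudodifferential operator $A$ of order $s$ that is elliptic at $\zeta$. It is *smooth at* $\zeta$ if $\zeta\notin\mathrm{WF}(u)$. It has one of these properties *on* a set if it has it at every point of the set.

Both conditions are open and conic. If $u$ is $H^s$ on a fixed open set for all $s$, it is smooth there.

**Proposition 2.2** (see [4, §§18.1, 25.3]).

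(i) Let $F$ be a classical elliptic Fourier integral operator (FIO) of order $m$ associated with the graph of a canonical transformation $\kappa$. Then $u$ is $H^s$ at $\zeta$ if and only if $Fu$ is $H^{s-m}$ at $\kappa(\zeta)$. Any classical FIO $F'$ with the same order and graph is microlocally equal to $AF$, where $A$ is a classical pseudodifferential operator of order zero whose principal symbol is the quotient of those of $F'$ and $F$.

(ii) If $A$ is classical of order zero on $\mathbb T^2$ and its principal symbol is bounded by $\eta>0$, then $\|Au\|_{L^2}\le2\eta\|u\|_{L^2}+C\|u\|_{H^{-1}}$.

**Proposition 2.3** ([7, Theorems II.2.1 and II.5.1]). Let $Ru(p,\phi)$ be the integral of $u$ over the line $X\cdot\theta(\phi)=p$. For $u$ with compact support in $B$ and every real $s$,
$$u=\tfrac1{4\pi}R^*|D_p|Ru,\qquad \|u\|_{H^s}\asymp\|Ru\|_{L^2(S^1;H^{s+1/2}(\mathbb R))}.$$

These two statements extend from smooth functions to distributions by mollification.

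## 3. A weighted toric section transform

Let $\theta=\theta(\alpha)$ and $r>2$. The arcs $C_1,C_2$ are the shorter arcs from $\mathbf s$ to $\mathbf d$ on the circles of radius $r$ with centers $\theta\pm\sqrt{r^2-4}\,\theta^\perp$. The longer arcs miss $B$. Define
$$\mathcal Tf(r,\alpha)=\int_{C_1\cup C_2}W(r^{-2},x\cdot\theta,|x|^2)\,f(x)\,ds,$$
where $W$ is smooth and positive for $0\le r^{-2}<1/4$ and $x\in B$. The transform of [12] is the case $W=1$.

We replace $r$ by the angle $\beta\in(0,\pi/2)$ with $\tan\beta=\sqrt{r^2-4}$. The map $X=\Phi(x)=2x/(|x|^2-3)$ is a diffeomorphism of $B$. Put
$$\tilde f(\Phi(x))=\frac{(3-|x|^2)^2}{2(3+|x|^2)}f(x),\qquad R_ef(\beta,\phi)=\int e(\beta,\tau)\,\tilde f\big(\cos\beta\,\theta(\phi)+\tau\theta^\perp(\phi)\big)\,d\tau$$
for any smooth function $e$ on $\{0<\beta<\pi,\ |\tau|<\sin\beta\}$.

**Proposition 3.1.** There is a smooth positive $w(\beta,\tau)$, unchanged by $\beta\mapsto\pi-\beta$, such that
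$$\mathcal Tf(\beta,\alpha)=u_+(\beta,\alpha+\beta)+u_-(\beta,\alpha-\beta),\qquad u_\pm=R_{w_\pm}f,\quad w_\pm(\beta,\tau)=w(\beta,\pm\tau).\tag{3.1}$$
If $W=1$, then $w=\sqrt{1+3\cos^2\beta}$.

*Proof.* The centers are $\mathbf c=\theta(\alpha\pm\beta)/\cos\beta$, and $|\mathbf c|^2=r^2-3$. Hence
$$|x-\mathbf c|^2-r^2=\frac{|x|^2-3}{\cos\beta}\big(\cos\beta-X\cdot\theta(\alpha\pm\beta)\big).$$
Arc length on the circle is $2r\,\delta(|x-\mathbf c|^2-r^2)\,dx$, and $dX=4(3+|x|^2)(3-|x|^2)^{-3}dx$. So the two arc integrals are the line integrals of $r\cos\beta\cdot W\tilde f$ with $\phi=\alpha\pm\beta$, and $r\cos\beta=\sqrt{1+3\cos^2\beta}$.

On these lines $|X|^2=\cos^2\beta+\tau^2$ and $X\cdot\theta(\alpha)=\cos^2\beta\mp\tau\sin\beta$. The arguments of $W$ are smooth functions of these two quantities and of $\cos^2\beta$. This gives (3.1). ∎

Formula (3.1) defines $\mathcal Tf$ for all $f\in\mathcal E'(B)$ as a compactly supported distribution on $M=(0,\pi)\times S^1\subset\mathbb T^2$. All norms of $\mathcal Tf$ are taken on $\mathbb T^2$.

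The data are even about $\beta=\pi/2$, so we have added only the limiting circle $r=\infty$. If $f\in L^1$ or $f\in H^{-1}$, then $\mathcal Tf$ lies in $L^1$ or $H^{-1/2}$ respectively. Neither space contains a nonzero distribution supported on a circle, so in these cases the data for $r<\infty$ determine $\mathcal Tf$.

The *threshold* of the weight is
$$s_*(\beta)=-1-c(\beta),\qquad c(\beta)=\sin\beta\;\partial_\tau\log w(\beta,0).\tag{3.2}$$

**Example 3.2.** If $W=1$, then $s_*=-1$. More generally, let $W=(|x-\mathbf s||x-\mathbf d|)^{-k}$. The angle $\mathbf sx\mathbf d$ is constant along $C_1$. Computing the area of the triangle $\mathbf sx\mathbf d$ in two ways shows that $|x-\mathbf s||x-\mathbf d|$ is proportional to $|x\cdot\theta^\perp|=\frac12(3-|x|^2)\cos\beta\,(\tau+\sin\beta)$. Since $|x|$ is even in $\tau$, we get $c=-k$ and $s_*=k-1$.

### 3.1. Microlocal properties of $\mathcal T$

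Let $(\nu,\mu)$ be the fiber coordinates on $T^*M$, and let $\Omega=\{\nu>|\mu|\}$.

The operator $R_e$ is an FIO of order $-1/2$ with phase $\sigma(X\cdot\theta(\phi)-\cos\beta)$, and it is elliptic if $e>0$. Its canonical relation pairs $(X,-\sigma\theta(\phi))$ with $(\beta,\phi;\sigma\sin\beta,\sigma\tau)$. Because $X\in B$ means $|\tau|<\sin\beta$, every $R_ef$ is smooth on $\{|\nu|\le|\mu|\}$.

The part $\sigma>0$ of the relation is the graph of a diffeomorphism $T^*B\setminus0\to\Omega$, which we use to identify these two sets. For $e>0$ and $\zeta\in\Omega$, Proposition 2.2 gives
$$f\text{ is }H^s\text{ at }\zeta\iff R_ef\text{ is }H^{s+1/2}\text{ at }\zeta.\tag{3.3}$$

Under this identification $\mu=x_1\xi_2-x_2\xi_1$, which is the symbol of $\Theta=x_1D_2-x_2D_1$. Moreover $D_\phi R_ef=R_e\Theta f$. The *radial* covectors are those with $\mu=0$, and they make up the sets
$$\Gamma_\beta=\{(\beta,\phi;\nu,0):\phi\in S^1,\ \nu>0\}.$$
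The set $\Gamma_\beta$ lies over the circle $|\Phi(x)|=|\cos\beta|$. The covectors with $x\cdot\xi=0$, excluded in [12], are those with $\beta=\pi/2$.

For $\mu\ne0$ define
$$S(\beta,\phi;\nu,\mu)=(\beta,\ \phi-\beta\operatorname{sgn}\mu;\ \nu+|\mu|,\ \mu).$$
By (3.1), the data at a covector $\lambda$ involve one of $u_\pm$ at $S\lambda$ and the other at $S^{-1}\lambda$. Thus the 2–1 relation of [12] pairs $\zeta$ with $S^{\pm2}\zeta$. The backward orbit of $\zeta$ leaves $\Omega$, while its forward directions accumulate on $\Gamma_\beta$.

We can now state the main theorem.

**Theorem 3.3.** Let $f\in\mathcal E'(B)$ and $\zeta=(\beta,\phi;\nu,\mu)\in\Omega$.

(a) Let $\mu\ne0$. If $\mathcal Tf$ is $H^{s+1/2}$ at the finitely many covectors $S^{-(2k+1)}\zeta$ with $k\ge0$ and $(2k+1)|\mu|<\nu$, then $f$ is $H^s$ at $\zeta$.

For the remaining parts, assume that $f$ is $H^{s_0}$ on $\Gamma_\beta$ for some $s_0>s_*(\beta)$.

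(b) If $s\ge s_0$ and $\mathcal Tf$ is $H^{s+3/2}$ on $\Gamma_\beta$, then $f$ and $\Theta f$ are $H^s$ on $\Gamma_\beta$.

(c) Let $\mu\ne0$ and $s\ge s_0+1$. If $\mathcal Tf$ is $H^{s+1/2}$ on $\Gamma_\beta$ and at $S^{2k+1}\zeta$ for all $k\ge0$, then $f$ is $H^s$ at $\zeta$.

(d) $f$ is smooth on $\Gamma_\beta$ if and only if $\mathcal Tf$ is smooth on $\Gamma_\beta$.

**Remark 3.4.** Part (a) is Zhang's chain argument [14] in the present coordinates. Parts (b)–(d) are the new content. For $W=1$ their a priori assumption holds for every $f\in L^2$. Theorem 3.7 shows that the threshold cannot be lowered.

*Proof of (a).* Let $\lambda$ have $\nu>0$ and $\mu\ne0$. By (3.1) and (3.3), any two of the following statements imply the third:
$$\mathcal Tf\text{ is }H^{s+1/2}\text{ at }\lambda;\qquad f\text{ is }H^s\text{ at }S\lambda;\qquad f\text{ is }H^s\text{ at }S^{-1}\lambda.\tag{3.4}$$
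The last statement counts as true when $S^{-1}\lambda\notin\Omega$, because $S^{-1}\lambda$ then lies in $\{|\nu|\le|\mu|\}$, where $u_\pm$ are smooth. This is the case for $\lambda=S^{-(2k+1)}\zeta$ with the largest allowed $k$. Now apply (3.4) for decreasing $k$. ∎

*Proof of (b).* Call the given angle $\beta_0$. Put $\Gamma=\Gamma_{\beta_0}$, $c_0=c(\beta_0)$ and $t_0=s_0+\frac12$, so that
$$\gamma:=t_0+c_0>-\tfrac12.$$
Write $w_\pm=w_0\pm\tau w_1$ with $w_0>0$ and $w_1$ smooth and even in $\tau$. Set $g=R_{w_0}f$ and $v=R_{\tau w_1}f$. Then $u_\pm=g\pm v$, and $g$ is $H^{t_0}$ on $\Gamma$. We prove the following.

*Claim.* Let $t\ge t_0$. If $g$ and $D_\phi g$ are $H^{t-1}$ on $\Gamma$ and $\mathcal Tf$ is $H^{t+1}$ on $\Gamma$, then $g$ and $D_\phi g$ are $H^t$ on $\Gamma$.

The hypotheses hold for $t=t_0$. Raising $t$ to $s+\frac12$ in steps of at most one, and using (3.3), then gives (b).

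*Step 1: the odd part of the weight.* By Proposition 2.2, for each $e$ we have $R_e=A_eR_{w_0}$ microlocally near $\Gamma$, where $A_e$ has order zero and principal symbol $(e/w_0)(\beta,\mu\sin\beta/\nu)$. Since $R_e$ and $R_{w_0}$ commute with rotations, we may average over rotations and assume that $A_e$ does too.

If $e$ is odd in $\tau$, this symbol is divisible by $\mu$. Then $A_e=PD_\phi+P'$ near $\Gamma$, with $P$ and $P'$ of order $-1$. By the hypothesis of the claim, $R_ef$ is $H^t$ on $\Gamma$. In particular this holds for $v$.

Let $p=\cos\beta$ and $L=\tau\partial_p-p\partial_\tau$. The function $\tilde f(p\theta(\phi)+\tau\theta^\perp(\phi))$ is annihilated by $\partial_\phi+L$. Integration by parts in $\tau$ therefore gives $\partial_\phi R_ef=-\partial_pR_{\tau e}f+R_{Le}f$. Taking $e=w_1$, we obtain
$$\partial_\beta v=\sin\beta\,\big(\partial_\phi R_{w_1}f-R_{Lw_1}f\big).$$
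The weight $Lw_1$ is odd. Hence, with $A=\sin\beta\,A_{w_1}$,
$$v\ \text{ and }\ D_\beta v-AD_\phi g\ \text{ are }H^t\text{ on }\Gamma.\tag{3.5}$$
By (3.2), the principal symbol of $A$ equals $c_0$ on $\Gamma$.

*Step 2: localization.* Let $U_\epsilon=\{|\beta-\beta_0|<\epsilon,\ |\mu|<\epsilon\nu\}$. Given $\eta>0$, choose $0<\epsilon\le\min(\eta,\frac14)$ so small that all the regularity statements above hold on $U_{3\epsilon}$, and the principal symbol of $A-c_0$ is bounded by $\eta$ there.

Choose a rotation-invariant $A'$ of order zero on $\mathbb T^2$ that agrees with $A-c_0$ microlocally on $U_{2\epsilon}$ and whose principal symbol is bounded by $\eta$ everywhere. Let $\chi(\beta)$ be a cutoff supported in $|\beta-\beta_0|<\epsilon$ and equal to one near $\beta_0$. Put
$$g_1=D_\phi(\chi g),\qquad E=D_\beta(\chi v)-c_0g_1.$$
On the whole cone $\{|\mu|<2\epsilon\nu\}\subset T^*\mathbb T^2$ we have
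$$\chi g\in H^{t_0},\qquad g_1\in H^{t-1},\qquad\chi\mathcal Tf\in H^{t+1},\qquad E-A'g_1\in H^t.\tag{3.6}$$
For the last assertion, note that on $U_{2\epsilon}$
$$E-A'g_1=\chi(D_\beta v-AD_\phi g)+(D_\beta\chi)v+[\chi,A]D_\phi g$$
modulo a smooth term, and use (3.5). Away from the support of $\chi$, use pseudolocality.

*Step 3: a difference equation.* Let $G,V,H,\hat E$ be the Fourier coefficients on $\mathbb T^2$ of $\chi g,\chi v,\chi\mathcal Tf,E$. They are indexed by $(n,l)$, and we usually suppress $l$. From (3.1) and the definition of $E$,
$$H(m)=(G+V)(m-l)+(G-V)(m+l),\qquad nV(n)=c_0lG(n)+\hat E(n).\tag{3.7}$$
Let $0<|l|\le\epsilon n$. In this step all constants depend only on $c_0$. Taylor's formula gives
$$(G\pm V)(n)=(1\pm l/n)^{c_0}G(n)+O(b(n)),\qquad b(n)=\frac{|\hat E(n)|}{n}+\frac{l^2}{n^2}|G(n)|.$$
Insert this in (3.7) with $m=n+|l|$, and set $a(n)=n^{-c_0}G(n)$. For either sign of $l$ the main terms are $m^{c_0}a(n)$ and $m^{c_0}a(n+2|l|)$. Hence
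$$|a(n)+a(n+2|l|)|\le Cn^{-c_0}\big(|H(n+|l|)|+b(n)+b(n+2|l|)\big).$$

Let $n_k=n+2k|l|$. By (3.6), $\sum_kn_k^{2\gamma}|a(n_k)|^2<\infty$. Since $2\gamma>-1$, this forces $\liminf_k|a(n_k)|=0$. We may therefore telescope to infinity along a subsequence, and obtain
$$|G(n)|\le C\sum_{k\ge0}(n/n_k)^{c_0}\big(|H(n_k+|l|)|+b(n_k)\big).\tag{3.8}$$

*Step 4: the estimate.* Let $\psi$ be smooth, even, nonincreasing on $[0,\infty)$, equal to one on $[0,\frac12]$ and supported in $[-1,1]$. For $0<\delta\le1$ put
$$q(n,l)=\psi\big(l/(\epsilon n)\big)\,n^t(1+\delta n)^{t_0-t}\quad(n\ge1),\qquad q(n,l)=0\quad(n\le0).$$
The Fourier multipliers $q(D)$ form a bounded family of pseudodifferential operators of order $t$, with symbols supported in $|\mu|\le\epsilon\nu$.

The function $n^{-t_0}q$ is nondecreasing in $n$, so $q(n)\le(n/n_k)^{t_0}q(n_k)$. Thus (3.8) gives
$$q(n)|l||G(n)|\le C\sum_{k\ge0}\Big(\frac n{n_k}\Big)^{\gamma}\frac{|l|}{n_k}\;q(n_k)\,n_k\big(|H(n_k+|l|)|+b(n_k)\big).$$
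Let $\|\cdot\|_N$ be the $\ell^2$ norm over $n\ge1$ and $0<|l|\le N$. Lemma A.1 yields
$$\|qlG\|_N\le C_1\big(\|qnH(n+|l|)\|_N+\|q\hat E\|_N+\epsilon\|qlG\|_N\big),\tag{3.9}$$
where $C_1$ depends only on $c_0$ and $t_0$.

By (3.6), the first term on the right is bounded uniformly in $\delta$ and $N$. For the second, write
$$q(D)E=A'q(D)g_1+[q(D),A']g_1+q(D)(E-A'g_1).$$
The commutators form a bounded family of order $t-1$, microsupported in $|\mu|\le\epsilon\nu$. By (3.6), the last two terms are bounded in $L^2$, and $q(D)g_1$ is bounded in $H^{-1}$, uniformly in $\delta$.

The projection onto $0<|l|\le N$ commutes with $A'$. Proposition 2.2(ii) therefore gives $\|q\hat E\|_N\le2\eta\|qlG\|_N+C$. So (3.9) becomes
$$\|qlG\|_N\le3\eta C_1\|qlG\|_N+C_2,$$
with $C_2$ independent of $\delta$ and $N$.

The left side is finite, because $q\le C_\delta n^{t_0}$, $|l|\le N$, and $\chi g\in H^{t_0}$ on the cone. Take $\eta=1/(6C_1)$, absorb the first term, and let $N\to\infty$ and $\delta\to0$. This gives
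$$\sum_{n\ge1,\ |l|\le\epsilon n/2}l^2n^{2t}|G(n,l)|^2<\infty.$$
For $l=0$, (3.7) reads $H(n,0)=2G(n,0)$, so $\sum_{n\ge1} n^{2t}|G(n,0)|^2<\infty$ as well. Hence $g$ and $D_\phi g$ are $H^t$ on $\Gamma$, which proves the claim. ∎

*Proof of (c) and (d).* Under the hypotheses of (c), part (b) shows that $\Theta f$ is $H^{s-1}$ on a conic neighborhood of $\Gamma_\beta$. This neighborhood contains $S^{2k}\zeta$ for large $k$, and $\Theta$ is elliptic at those covectors. So $f$ is $H^s$ there, and (3.4) carries this regularity back to $\zeta$.

For (d), suppose that $\mathcal Tf$ is smooth on $\Gamma_\beta$. Choose a neighborhood $U_\epsilon$ of $\Gamma_\beta$ on which $\mathcal Tf$ is smooth, $f$ is $H^{s_0}$, and $s_*<s_0$. Forward $S$-orbits stay in $U_\epsilon$. By (b) and (c), $f$ is $H^s$ on $U_\epsilon$ for every $s$, and hence smooth there. The converse follows from (3.1). ∎

### 3.2. Injectivity and stability

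Let $K=\{|x|\le\rho\}$ with $0<\rho<1$, and let $H^s_K$ be the elements of $H^s(\mathbb R^2)$ supported in $K$. Put
$$s_*(K)=\max\{s_*(\beta):|\cos\beta|\le2\rho/(3-\rho^2)\}.$$

**Theorem 3.5.** Let $s\ge s_0>s_*(K)$. If $f\in H^{s_0}_K$ and $\mathcal Tf\in H^{s+3/2}$, then $f\in H^s$ and
$$\|f\|_{H^s}+\|\Theta f\|_{H^s}\le C\|\mathcal Tf\|_{H^{s+3/2}},\tag{3.10}$$
with $C$ independent of $f$. In particular $\mathcal T$ is injective on $H_K^{s_0}$, and $f\in H^{s_0}_K$ is smooth if and only if $\mathcal Tf$ is smooth.

*Proof.* Theorem 3.3(a) shows that $f$ is $H^{s+1}$ at every non-radial covector, and (b) handles the radial ones. So $f,\Theta f\in H^s$. In particular, $\mathcal Tf=0$ implies $f\in C^\infty$.

To prove injectivity, write $\tilde f(\sqrt z\,\theta(\vartheta))=\sum_lF_l(z)e^{il\vartheta}$, and let $y=\cos^2\beta$ with $0<\beta<\pi/2$. By (3.1), the $l$th Fourier coefficient of the data in $\alpha$ is
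$$(\mathcal Tf)_l(y)=\int_y^1\frac{k(y,z)F_l(z)}{\sqrt{z-y}}\,dz,\qquad k(y,z)=\sum_\pm w(\beta,\pm\tau)\cos\Big(l\beta\pm l\arctan\frac{\tau}{\cos\beta}\Big),\tag{3.11}$$
where $\tau=\sqrt{z-y}$. The sum is even in $\tau$, so $k$ is smooth on $0<y\le z<1$. Its diagonal $k(y,y)=2w(\beta,0)\cos l\beta$ has only simple zeros.

Suppose that $\mathcal Tf=0$ and $F_l\ne0$, and let $z_1\in(0,1)$ be the largest point of the support of $F_l$. Multiply (3.11) by $(y-y')^{-1/2}$ and integrate over $y'<y<z_1$. This gives $\int_{y'}^{z_1}k^\sharp(y',z)F_l(z)\,dz=0$, where
$$k^\sharp(y',z)=\int_0^1\frac{k(y'+u(z-y'),z)}{\sqrt{u(1-u)}}\,du$$
is smooth and $k^\sharp(y',y')=\pi k(y',y')$. Differentiate in $y'$. Since the diagonal vanishes at most simply at $z_1$, for small $u>0$ we get
$$u\,|F_l(z_1-u)|\le C\,I(u),\qquad I(u)=\int_{z_1-u}^{z_1}|F_l|\,dz.$$
So $u^{-C}I(u)$ is nonincreasing. It tends to zero as $u\to0$, because $F_l$ is smooth and vanishes to the right of $z_1$. Hence $I=0$ near zero, which contradicts the choice of $z_1$. Thus $f=0$.

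Finally, fix $s_1$ with $s_*(K)<s_1<s_0$. The results just proved hold with $s_1$ in place of $s_0$. Apply the closed graph theorem on the Banach space $\{f\in H^{s_1}_K:\mathcal Tf\in H^{s+3/2}\}$ to get
$$\|f\|_{H^s}+\|\Theta f\|_{H^s}\le C\big(\|\mathcal Tf\|_{H^{s+3/2}}+\|f\|_{H^{s_1}}\big).$$
If the last term could not be dropped, there would be $f_j$ with $\|f_j\|_{H^{s_1}}=1$ and $\mathcal Tf_j\to0$ in $H^{s+3/2}$. This sequence is bounded in $H^s_K$. By Rellich's theorem, a subsequence converges in $H^{s_1}_K$ to a nonzero element of the kernel, which is impossible. ∎

**Remark 3.6.** For the kernel (3.11), the hypothesis of the uniqueness theorem for continuous functions in [9, Theorem 3.4] amounts to $c>-3/2$ at the zeros of the diagonal; see (3.12) below. It fails for inverse-square spreading, where $c=-2$. Theorem 3.5 places no such restriction on the weight, and in that example it applies on $H^s_K$ for every $s>1$.

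### 3.3. Sharpness

Call $\beta_0\in(0,\pi/2)$ *resonant* if $\cos l\beta_0=0$ for some integer $l$. Resonant angles are dense.

**Theorem 3.7.** Let $\beta_0$ be resonant, with $\cos\beta_0<2\rho/(3-\rho^2)$.

(a) There is a distribution $f$ supported in $K$ such that $\mathcal Tf\in C^\infty$, and $f\in H^s$ if and only if $s<s_*(\beta_0)$.

(b) Let $s\in\mathbb R$ and $\sigma<s+\frac32$. No estimate $\|f\|_{H^s}\le C\|\mathcal Tf\|_{H^\sigma}$ holds on $H^s_K$. Moreover, there is an $f\in\bigcap_{s'<s}H^{s'}_K$ with $f\notin H^s$ and $\mathcal Tf\in H^\sigma$.

(c) For $s=s_*(\beta_0)$, the estimate in (b) fails even with $\sigma=s+\frac32$.

**Remark 3.8.** By density and (a), the number $s_*(K)$ in Theorem 3.5 cannot be lowered. For inverse-square spreading, the density constructed in (a) is continuous and has a square-root singularity along a circle, yet its data are smooth.

*Proof.* Let $z_0=\cos^2\beta_0$ and $c_0=c(\beta_0)$. We expand the kernel in (3.11), using $\cos l\beta_0=0$. To first order in $\beta-\beta_0$ and $\tau^2$,
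$$k\approx-2l\sin(l\beta_0)\Big[w(\beta_0,0)(\beta-\beta_0)+\partial_\tau w(\beta_0,0)\frac{\tau^2}{\cos\beta_0}\Big].$$
Also $z_0-y\approx2\cos\beta_0\sin\beta_0\,(\beta-\beta_0)$ and $\tau^2=z-y$. Hence, for some $C_0\ne0$,
$$k(y,z)=C_0\big[(z_0-z)+(1+2c_0)(z-y)\big]+O\big(|y-z_0|^2+|z-z_0|^2\big).\tag{3.12}$$

Let $\chi_+^a(u)$ be the analytic continuation in $a$ of $u_+^a/\Gamma(a+1)$ [4, §3.2]. It satisfies
$$u\chi_+^a=(a+1)\chi_+^{a+1},\qquad\chi_+^a*\chi_+^{a'}=\chi_+^{a+a'+1}.$$
For real $a$ its Fourier transform has modulus $|\xi|^{-a-1}$ away from zero. So it is locally $H^s$ exactly when $s<a+\frac12$, and its local $H^s$ norm is comparable to $(a+\frac12-s)^{-1/2}$ as $a\downarrow s-\frac12$.

Let $f^a$ have the single angular mode $F_l(z)=\varphi(z)\chi_+^a(z_0-z)$, where $\varphi$ is a cutoff with small support that equals one near $z_0$. Then $f^a$ has the same Sobolev behavior as $\chi_+^a$, and $\mathcal Tf^a$ is smooth away from $\cos^2\beta=z_0$.

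Insert the Taylor series of $k$, in powers of $z_0-z$ and $z-y$, into (3.11). Using (3.12) and the two identities for $\chi_+^a$, we find
$$(\mathcal Tf^a)_l(y)\sim\sqrt\pi\,C_0\big(a+\tfrac32+c_0\big)\chi_+^{a+3/2}(z_0-y)+\sum_{j\ge1}C_j(a)\,\chi_+^{a+3/2+j}(z_0-y).\tag{3.13}$$
The remainder is as regular as we wish when enough terms are kept. The coefficients and the remainders are bounded locally uniformly in $a$.

For (b), let $a\downarrow s-\frac12$. Then $\|f^a\|_{H^s}\to\infty$, while $\|\mathcal Tf^a\|_{H^\sigma}$ stays bounded. The distribution $f^{s-1/2}$ proves the second assertion.

For (c), put $\delta=a+\frac12-s_*(\beta_0)=a+\frac32+c_0$. The leading term of (3.13) has $H^{s+3/2}$ norm $O(\delta\cdot\delta^{-1/2})$, and the other terms are bounded. So the same limit gives the result.

For (a), let $a_0=-\frac32-c_0$. The leading coefficient in (3.13) vanishes for $f^{a_0}$, and it equals $\sqrt\pi\,C_0\,j\ne0$ for $f^{a_0+j}$ with $j\ge1$. We can therefore choose $b_1,b_2,\dots$ successively so that all terms in the expansion of the data of $f^{a_0}+\sum_{j\ge1}b_jf^{a_0+j}$ cancel. By Borel's lemma there is an $f$ supported in $K$ with this asymptotic expansion. Its data are smooth, and it lies in $H^s$ exactly when $s<a_0+\frac12=s_*(\beta_0)$. ∎

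## 4. Reconstruction formula

In this section $W=1$. It is noted in [12] that data over a single arc would produce no artefacts, but that no reliable way to obtain them was known in this scanner. We compute them from $\mathcal Tf$ without dividing by $\cos l\beta$, using the Chebyshev expansion that goes back to Cormack [1].

Let $h=R_1f$ and $d=\mathcal Tf/\sqrt{1+3\cos^2\beta}$. The integrals over $C_1$ and $C_2$ are $\sqrt{1+3\cos^2\beta}\;h(\beta,\alpha\pm\beta)$. For $u\in\mathcal E'(M)$, put $u_{n,l}=\langle u,\sin(n\beta)e^{-il\phi}\rangle$.

**Theorem 4.1.** Let $f\in\mathcal E'(B)$. For $n\ge1$,
$$h_{n,0}=\tfrac12d_{n,0},\qquad h_{n,l}=\sum_{k\ge0,\ (2k+1)|l|<n}(-1)^k\,d_{n-(2k+1)|l|,\,l}\quad(l\ne0).\tag{4.1}$$
The density is recovered exactly by
$$h=\pi^{-2}\sum_{n\ge1,\ l\in\mathbb Z}h_{n,l}\sin(n\beta)e^{il\phi},\qquad\tilde f=\tfrac1{4\pi}R^*|D_p|h,\qquad p=\cos\beta.\tag{4.2}$$
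Moreover, (3.10) holds on $H^s_K$ for every real $s\ne-1$, and it fails for $s=-1$.

*Proof.* We have $\sin n\beta=\sin\beta\,U_{n-1}(\cos\beta)$, where the Chebyshev polynomial $U_{n-1}$ has degree $n-1$. Therefore
$$h_{n,l}=\Big\langle\tilde f,\int_0^{2\pi}U_{n-1}(X\cdot\theta(\phi))\,e^{-il\phi}\,d\phi\Big\rangle,$$
which vanishes for $1\le n\le|l|$. Since $h_{-n,l}=-h_{n,l}$, it vanishes for all $|n|\le|l|$.

By (3.1), the $l$th angular mode of $d$ is $2\cos l\beta$ times that of $h$. Hence
$$d_{m,l}=h_{m+|l|,l}+h_{m-|l|,l}.$$
The sum in (4.1) thus telescopes to $h_{n,l}\pm h_{n',l}$ with $|n'|\le|l|$, and the second term is zero. Formula (4.2) follows from the sine expansion and Proposition 2.3.

The estimate for $s>-1$ is Theorem 3.5, and its failure at $s=-1$ is Theorem 3.7(c). Let $s<-1$ and $t=s+\frac12<-\frac12$. For $n>|l|>0$, (4.1) gives
$$|l|\,n^t|h_{n,l}|\le\sum_{n'}\Big(\frac n{n'}\Big)^t\frac{|l|}{n'}\;(n')^{t+1}\,|d_{n'-|l|,\,l}|,$$
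where $n'$ runs over the integers $n-2k|l|>|l|$ with $k\ge0$. Apply Lemma A.1 and add the mode $l=0$ to obtain
$$\sum_{n\ge1,\ l}(1+l^2)\,n^{2t}|h_{n,l}|^2\le C\|d\|^2_{H^{t+1}}.$$
The map $\beta\mapsto\cos\beta$ is a diffeomorphism near the support of $h$. By Proposition 2.3, the left side is therefore comparable to $\|f\|_{H^s}^2+\|\Theta f\|_{H^s}^2$. ∎

**Remark 4.2.** Taking $s=-\frac32$ and interpolating gives stability under $L^2$ noise. For $\sigma>0$ and $f\in H^\sigma_K$,
$$\|f\|_{L^2}\le C\,\|\mathcal Tf\|_{L^2}^{2\sigma/(2\sigma+3)}\,\|f\|_{H^\sigma}^{3/(2\sigma+3)}.$$

## 5. Conclusion

Above the threshold $s_*$, the 2–1 ambiguity of the toric section transform is resolved by the full data. Compared with line integrals, the cost is one derivative, and it is paid only at radial covectors. Below the threshold there are singular densities with smooth data. For $W=1$ the threshold is $-1$, and (4.1)–(4.2) reconstruct every distribution without artefacts.

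Our proofs use the rotation and reflection symmetry of the weight, so attenuation by a non-radial object is not covered. We have not tested (4.1) numerically.

## Appendix A. A discrete Hardy inequality

**Lemma A.1.** Let $\gamma\ne-\frac12$, and let $l\ne0$ be an integer. For a sequence $b$ on the integers $n\ge|l|$, put
$$Pb(n)=\sum_{n'}\Big(\frac n{n'}\Big)^\gamma\frac{|l|}{n'}\,b(n').$$
The sum is over $n'\ge|l|$ with $n'\equiv n\pmod{2|l|}$, subject to $n'\ge n$ if $\gamma>-\frac12$ and to $n'\le n$ if $\gamma<-\frac12$. Then $\|Pb\|_{\ell^2}\le C_\gamma\|b\|_{\ell^2}$, with $C_\gamma$ independent of $l$.

*Proof.* Treat each residue class separately, and write $n=2|l|y$ and $n'=2|l|y'$. The variables $y,y'\ge\frac12$ range over a progression of step one, and the kernel is $\frac12y^\gamma(y')^{-\gamma-1}$. In either case, comparison with integrals over the stated range gives
$$\sum_{y'}y^\gamma(y')^{-\gamma-3/2}\le C_\gamma y^{-1/2},\qquad\sum_yy^{\gamma-1/2}(y')^{-\gamma-1}\le C_\gamma(y')^{-1/2}.$$
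Schur's test with the function $y^{-1/2}$ completes the proof. ∎
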